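# Optimal loss scaling for active routing of entanglement in a multi-user network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least number of 2×2 switches that an entangled photon pair must pass, in the worst case, in a network able to serve every pairing of $N$ users. It is
$$\log_2N+2\log_2\log_2N-2\log_2\log_2\log_2N+O(1).$$
The best earlier designs known to us need $2\log_2N-O(1)$ passages, so the switching loss in decibels is asymptotically halved. The construction uses the minimum number $N/2$ of entangled channel pairs, and the lower bound allows any number of sources and switches. We also show that $o(N)$ spare channel pairs suffice to halve the worst loss of an individual photon. A pair loss of $(1+\varepsilon)\log_2N+O_\varepsilon(1)$ is possible with $O_\varepsilon(N\log N)$ switches and efficient routing. All results are theoretical.

## 1. Introduction

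A central source of entangled photons can supply many users with the correlations needed for quantum key distribution, teleportation and distributed computing. Passive wavelength multiplexing connects all users at once [1, 2], at a cost in channels or splitting loss that grows with the network [3]. Active switching sends each channel only where it is requested [4, 5]. Since the photons cannot be amplified, every switch on their way lowers the coincidence rate.

Herbauts et al. [6] routed entanglement between any two of four users with two 2×2 switches. They observed that users care neither which channel pair serves them nor which of its photons they receive. They suggested that this freedom should give better loss scaling than in classical networks.

Drost, Moore and Brodsky [7] formalised the problem, found optimal designs for up to ten users, and gave scalable designs that are asymptotically optimal in their framework. Koyama et al. [8] found the minimum number of switches for planar layouts. Liu et al. [9] gave a network of $\log_2N$ stages with $N/2$ switches each, in which a pair makes $2\log_2N$ passages. No network whose switches all carry two photons can improve on this by more than two passages (Section 2.1).

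The alternative is to leave ports idle. Classical designs of this kind stack several butterfly-like planes of depth $\log_2 N$ [10]. However, about $\sqrt N$ identical planes are needed, and selecting one at both ends restores the factor two. Expander-based networks [11–13] and networks of limited depth [14] use larger switching elements and are optimised for size. Zuzic, Haeupler and Roeyskoe [15] showed that $\Theta(\log N/\log\log N)$ candidate paths per request is the threshold for routing in general graphs with polylogarithmic excess congestion. Photons, by contrast, need disjoint paths, and the exact length of these paths matters.

Here we show that a stack of only $O(\log N/\log\log N)$ suitably wired planes serves every pairing, provided each plane labels its terminals differently. We prove that the resulting loss is optimal up to an additive constant. The stacking is taken from [10], and our union bound over request sets follows the strategy of [15].

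Section 2 describes the model and the components. Section 3 gives the construction, explicit values for finite networks, and the matching lower bound. Section 4 treats the loss of individual photons and the number of switches, and Section 5 concludes.

## 2. Setup

Throughout, $\log$ has base 2, $N$ is even, and
$$\Lambda(N)=\log N+2\log\frac{\log N}{\log\log N}.$$

### 2.1 Sources, switches and loss

A network has $N$ users with one input port each, and $M=N/2+r$ sources with two output ports each. A source may be one pair of conjugate wavelength channels, and $r\ge0$ is the number of spare sources. A switch has two inputs and two outputs and is set to bar or cross. Wires join output ports to input ports without forming directed cycles. Ports may be idle, and wires may cross freely.

A *route* for two users consists of two wire-disjoint paths leading to them from the two ports of one source. Any set of wire-disjoint routes is realised by some switch setting. A *pairing* is a perfect matching of the users.

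The network has *pair loss* at most $L$ if every pairing is served by wire-disjoint routes, each with at most $L$ switch passages in total. It has *photon depth* at most $D$ if this can be done with at most $D$ passages on each of the two paths. For switches of transmission $\eta$, the worst coincidence rate is proportional to $\eta^L$.

Suppose that a network has $s$ switches and no idle port. Then each switch is passed twice, so $2s\le LN/2$. Distinct pairings need distinct settings, so $2^s\ge(N-1)!!\ge(N/e)^{N/2}$. Hence
$$L\ge2\log(N/e)>2\log N-3\qquad\text{without idle ports.}\tag{1}$$

### 2.2 From pairings to permutations

An *$n$-connector* of depth $d$ is a network of switches with $n$ inputs and $n$ outputs that realises every permutation by wire-disjoint paths of at most $d$ passages. A *request* is an input–output pair. The requests in a set are always understood to have distinct inputs and distinct outputs.

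We use the colouring step of the classical looping algorithm [16]. Divide the users into $n=N/2$ fixed couples. Feed couple $i$ from one switch, and call its inputs $A_i$ and $B_i$.

The couples and any requested pairing together form cycles of even length. We can therefore colour the users red and blue so that every couple and every requested pair has both colours. Set switch $i$ to join $A_i$ to its red user. It remains to deliver a photon pair to $A_i$ and $B_{\tau(i)}$ for every $i$, where $\tau$ is a permutation.

To do so, wire the signal port of source $i$ directly to $A_i$, and send the idlers through a connector to the terminals $B_j$. Thus
$$\text{an $n$-connector of depth $d$ gives pair loss at most $d+2$, with $r=0$.}\tag{2}$$
For $N$ a power of two, the Beneš connector [17] gives $2\log N-1$. We take $n=2^k$ with $k\ge4$ in the constructions. Other sizes follow by leaving terminals idle.

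### 2.3 Switching planes

A *plane* has $k+1$ layers of $n$ wires. The wires of layer $s$ are labelled $(w,x)$, with $w\in\{0,1\}^s$ and $x\in\mathbb F_2^{k-s}$. Those with the same $w$ form a *block*.

For each $w$ of length $s<k$, fix a linear surjection $\pi_w:\mathbb F_2^{k-s}\to\mathbb F_2^{k-s-1}$. The two wires $(w,x)$ with $\pi_wx=x'$ enter a switch whose outputs are $(w0,x')$ and $(w1,x')$. Deleting a coordinate at every step gives the usual butterfly.

Each input $u$ has a unique path to each output $v$. In layer $s$ it occupies the wire $(v_1\dots v_s,x_s)$, where $x_s$ is the image of $u$ under the successive maps. For a *uniform path*, meaning that $u$ and $v$ are independent and uniform, this wire is uniform in its layer.

Two paths *meet* if they share a wire. They then stay together up to layer $\ell$, the length of the common prefix of their outputs. This has two consequences.

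**(P1)** A path meets at most $(k-1)n/2$ paths with a different input and a different output. Indeed, each $1\le\ell<k$ allows $2^{k-\ell-1}$ outputs and fewer than $2^\ell$ inputs.

**(P2)** Three paths that meet pairwise share a wire. Indeed, the least of the three prefix lengths is attained by two of the pairs, so all three paths coincide in that layer.

We now choose the maps so that distant layers are almost uncorrelated. Let $b=\lceil3\log k\rceil$. For each positive multiple $l$ of $b$ with $l+b\le k$, choose $b$-dimensional subspaces $U_z\subseteq\mathbb F_2^{k-l}$, indexed by $z\in\{0,1\}^b$, such that every nonzero linear functional vanishes on fewer than $k$ of them. A given nonzero functional vanishes on a random subspace with probability at most $2^{-b}$. Independent choices therefore fail with probability at most $2^k/k!<1$, so such subspaces exist.

Let the $b$ maps between layers $l$ and $l+b$ depend only on $z=(w_{l-b+1},\dots,w_l)$, and let their composite have kernel $U_z$. All remaining maps delete the first coordinate.

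**Lemma 1.** Let $\varphi$ and $\psi$ be real functions on layers $s$ and $t\ge s+3b$, and let $\varphi$ have mean zero on every block. Along a uniform path,
$$|\mathbb E\,\varphi\psi|\le k^{-1}\,(\mathbb E\varphi^2\;\mathbb E\psi^2)^{1/2}.$$

*Proof.* Choose a multiple $l$ of $b$ with $s+b\le l\le t-b$, and condition on the first $l-b$ bits of $v$. Both $\varphi$ and $x_l$ are then functions of $u$ alone, and $\Phi(x)=\mathbb E[\varphi\mid x_l=x]$ has mean zero.

Given all of $v$, the value of $\psi$ depends only on the coset $x_l+U_z$. In $\mathbb E\varphi\psi$ we may therefore replace $\varphi$ by the average $\Phi_z$ of $\Phi$ over that coset. This averaging keeps exactly those Fourier coefficients whose functional vanishes on $U_z$. Since $z$ is uniform, Parseval's identity gives
$$\mathbb E\Phi_z^2\le k2^{-b}\,\mathbb E\Phi^2\le k^{-2}\,\mathbb E\varphi^2 .$$
Remove the conditioning and apply the Cauchy–Schwarz inequality. ∎

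### 2.4 Randomly labelled stacks

A *stack* consists of $K$ planes. Each input of the stack reaches every plane through its own $1\times K$ tree of switches. Each output is reached through its own $K\times1$ tree. In every plane, the input labels and output labels are assigned by independent, uniformly random bijections. These are chosen once, when the network is built.

The stack has depth $k+2\lceil\log K\rceil$ and $O(Kkn)$ switches. Each request has one path in each plane. A set of requests is served if one path per request can be chosen so that no two meet.

Besides Hall's and Dirac's theorems, we use two results from graph theory.

- **Haxell** [18]. Let the vertices of a graph be partitioned into classes, and suppose that no independent set contains a vertex of every class. Then, for some $m\ge1$, there are $m$ classes whose union contains a set $T$, with $|T|\le2m-2$, such that every vertex of the union has a neighbour in $T$.
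- **Shearer** [19]. A triangle-free graph with $\nu$ vertices and average degree at most $d$, where $d\ge3$, has an independent set of size at least $\nu(\ln d-1)/d$.

## 3. Results

**Theorem 1.** There are networks with $N/2$ sources, $O(N\log^2N/\log\log N)$ switches and pair loss at most $\Lambda(N)+O(1)$. Every network that serves all pairings has pair loss at least $\Lambda(N)-O(1)$, whatever its numbers of sources and switches.

The upper bound is proved in Sections 3.1 and 3.2, and the lower bound in Section 3.3. In view of (2), these proofs also show that the least depth of a classical $n$-connector is $\Lambda(n)+O(1)$.

### 3.1 Stacks of finite size

**Lemma 2.** Let $K\ge3$ and $0<\theta\le1$ satisfy
$$\frac{e^7K^2n}{2\theta}\left(\frac{e(k-1)\theta}{K-2}\right)^{K-2}\le1.\tag{3}$$
Then some stack of $K$ planes serves every set of at most $\theta n$ requests.

*Proof.* Suppose that some such set cannot be served. Apply Haxell's theorem, taking the paths of each request as a class and joining paths that meet. We obtain a set $S$ of $m\le\theta n$ requests and a set $T$ of at most $2m$ of their paths, such that every other path of $S$ meets a path in $T$.

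There are at most $n^{2m}/m!\le(en^2/m)^m$ choices of $S$, and at most $(eK/2)^{2m}$ choices of $T$. Fix both.

Consider a plane containing $t$ paths of $T$, and reveal their labels. Put $n'=n-t$ and $i=m-t$. The other $i$ requests receive a uniform ordered matching of the remaining labels. There are $(n')_i^2$ such matchings, where $(n')_i$ is the falling factorial.

By (P1), the matching must lie in a given set $H$ of at most $t(k-1)n/2$ label pairs. The number of ordered matchings in $H$ is at most $i!$ times the $i$th elementary symmetric polynomial in the row sums of $H$. By Maclaurin's inequality, this is at most $(n')_i(|H|/n')^i$.

Now $(n')_i\ge(n'/e)^i$ and $(n/n')^{2i}\le e^{2t}$. The probability for this plane is therefore at most
$$e^{2t}\left(\frac{e(k-1)t}{2n}\right)^{m-t}.$$
This bound holds trivially when $i=0$.

Multiply over the independent planes, whose values $t_j$ sum to at most $2m$. The exponents $m-t_j$ sum to at least $(K-2)m$. With these exponents as weights, the mean of the $t_j$ is at most $2m/(K-2)$. The weighted inequality of arithmetic and geometric means bounds the product by
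$$e^{4m}q^{(K-2)m},\qquad q=\frac{e(k-1)m}{(K-2)n},$$
where $q\le1$ by (3). The total failure probability is thus at most
$$\sum_{1\le m\le\theta n}\left[\frac{e^7K^2n^2}{4m}\,q^{K-2}\right]^m .$$
The bracket is nondecreasing in $m$, and (3) says that it is at most $1/2$ at $m=\theta n$. The finite sum is therefore less than one. ∎

For $\theta=1$, condition (3) reads
$$(K-2)\ln\frac{K-2}{e(k-1)}\ge7+\ln(2^{k-1}K^2).$$
It holds for $K=5k$ whenever $k\ge7$. For $N=2^{k+1}$ we obtain the explicit bound
$$L\le k+2\lceil\log5k\rceil+2 .$$
The condition also holds for $(k,K)=(16,64)$, where the two sides are about $25.98$ and $25.71$, and for $(32,128)$, where they are about $50.7$ and $38.2$. Decreasing $k$ at fixed $K$ preserves it. Table 1 lists the resulting values.

| Users $N$ | Planes $K$ | Pair loss, this work | With a Beneš connector | Lower bound (1), no idle ports |
|---|---|---|---|---|
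| $2^{15}$ | 64 | 28 | 29 | 28 |
| $2^{17}$ | 64 | 30 | 33 | 32 |
| $2^{25}$ | 128 | 40 | 49 | 48 |
| $2^{33}$ | 128 | 48 | 65 | 64 |

*Table 1. Switch passages per pair, with $N/2$ sources.*

### 3.2 Reducing the number of planes

To reach $K=O(k/\log k)$, we use two stacks. The first serves all but a small fraction of the requests, and Lemma 2 supplies a second for the remainder.

Let $k$ be large, and put
$$\kappa=\lceil\tfrac34\log k\rceil,\qquad\sigma=2^{-\kappa},\qquad\mu=\sigma n,\qquad\Delta=\sigma k\in(k^{1/4}/2,\;k^{1/4}].$$
Outputs of a plane that agree in their first $k-\kappa$ bits form a *cluster*, so there are $\mu$ clusters. A set of $2\mu$ requests is *spread* in the plane if its output labels lie in at least $\mu/2$ different clusters.

**Lemma 3.** Fix $2\mu$ requests and an output labelling in which they are spread. With probability at least $1-k^{-\mu/50}$ over the input labelling, the plane serves at least $c_0n\log k/k$ of them simultaneously. Here $c_0>0$ is an absolute constant.

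*Proof.* Select $\mu/2$ of the requests in distinct clusters. Their paths can meet only in layers $1,\dots,k-\kappa$. Examine $\mu/4$ of them one at a time, choosing each uniformly among those not yet examined and only then revealing its input label.

Given the past, the next pair of input label and cluster is uniform over at least $(n/2)(\mu/4)$ possibilities. Any event concerning these layers therefore has at most eight times its probability for a uniform path.

We keep some of the examined paths. Let $f_s$ be the function on layer $s$ that counts the kept paths on each wire. A new path is rejected if

- (a) the sum $\sum_sf_s$ along it exceeds $2\Delta$, or
- (b) it contains a wire already used twice.

Otherwise it is kept. Thus $f_s\le2$ at all times.

A block of layer $s$ has $2^{k-s}$ wires and leads to $\sigma2^{k-s}$ clusters. The mean of $f_s$ on each block is therefore at most $\sigma$. Subtract the block means from $f_s$ to obtain $\varphi_s$, so that $\mathbb E\varphi_s^2\le2\sigma$. We apply Lemma 1 to layers at least $3b$ apart, and the Cauchy–Schwarz inequality to the others. This gives
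$$\mathbb E\Big(\sum_s\varphi_s\Big)^2\le2\sigma(6bk+k)\le14b\Delta .$$
Event (a) implies $\sum_s\varphi_s>\Delta$, so it has probability at most $14b/\Delta$ for a uniform path.

Each kept path created at most $2\Delta$ doubly used wires. Event (b) thus has probability at most $2\Delta(\mu/4)/n\le k^{-1/2}$ for a uniform path.

At every step, the conditional probability of rejection is consequently at most $8(14b/\Delta+k^{-1/2})\le k^{-1/5}$. The probability of $\mu/8$ or more rejections is at most $2^{\mu/4}k^{-\mu/40}\le k^{-\mu/50}$.

Otherwise at least $\mu/8$ paths are kept. The graph joining kept paths that meet has average degree at most $4\Delta$ by (a). It has no triangle by (b) and (P2). Shearer's theorem gives at least
$$\frac{\mu}{8}\cdot\frac{\ln(4\Delta)-1}{4\Delta}\ge c_0\frac{n\log k}{k}$$
disjoint paths. ∎

*Proof of the upper bound in Theorem 1.* Take $K=\lceil Ck/\log k\rceil$ with $C=\max(700,6/c_0)$.

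A given set of $2\mu$ outputs fails to be spread in a plane with probability at most $2^\mu2^{-2\mu}$. There are at most $(e/2\sigma)^{2\mu}\le k^{2\mu}$ such sets. The probability that one of them fails in at least $K/3$ planes is at most $k^{2\mu}2^K2^{-\mu K/3}=o(1)$.

There are at most $n^{4\mu}$ sets of $2\mu$ requests. The probability that one of them is spread but violates the conclusion of Lemma 3 in at least $K/3$ planes is at most $n^{4\mu}2^Kk^{-\mu K/150}=o(1)$.

Hence there is a stack in which every set of $2\mu$ requests satisfies the conclusion of Lemma 3 in more than $K/3$ planes. Given a permutation, we repeat the following step while at least $2\mu$ requests remain. Choose $2\mu$ of them, and serve at least $c_0n\log k/k$ in a plane not yet used. There are at most $k/(c_0\log k)<K/3$ steps, so a suitable plane is always available.

Fewer than $2\sigma n$ requests remain. For $\theta=2\sigma$, the base of the power in (3) is at most $k^{-1/2}$, so (3) holds. A second stack of $K$ planes serves the remaining requests.

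Joining the $2K$ planes by common trees gives a connector of depth $k+2\lceil\log2K\rceil=\Lambda(n)+O(1)$, with $O(Kkn)$ switches. Now apply (2). ∎

### 3.3 Lower bound for arbitrary networks

We separate the routes into two kinds. Those of the first kind are few, and a suitable pairing forces them through a small set of wires. Those of the second kind are crowded onto few wires, so that too few sets of them are disjoint.

Let $\varepsilon\le1/256$ be a small absolute constant, fixed below, and let $N$ be large. Put
$$y=\frac{\varepsilon\log N}{\log\log N},\qquad L=\lfloor\log(Ny^2)\rfloor .$$
We assume that some network has pair loss at most $L$ and derive a contradiction. This proves the lower bound, since $L=\Lambda(N)-O(1)$. Only routes with at most $L$ passages are considered.

**Walks.** An *arc* is a wire with a direction, upstream or downstream. The *fair walk* moves along arcs as follows. At a switch it takes either port on the opposite side with probability $1/2$. At a source it turns downstream through the other port. It stops at a user or an idle port.

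A walk with $j$ passages has probability $2^{-j}$, as does its reverse. The succession relation on arcs has no cycles. We regard a route as a walk starting from its lower-numbered user. It has at most $L+2$ arcs.

Let $h(a)$ be the probability that the fair walk from arc $a$ reaches a user within $L$ passages. Reversing these walks gives $\sum_ah(a)\le N(L+2)$, because the walks from one user with a given number of arcs have total probability at most one. Hence
$$\#\{a:h(a)\ge\gamma\}\le N(L+2)/\gamma .\tag{4}$$

At most $2^L$ routes start at a given user. At most $\gamma2^L$ of them contain an arc with $h<\gamma$. To see this, stop the fair walk at its first such arc. It then completes a route with probability less than $\gamma$, while each route has probability at least $2^{-L}$.

Call a route *thin* if it contains an arc with $h<1/y$, and *thick* otherwise. Call a pair of users *ordinary* if

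- it has at most $16y^2$ routes,
- at most $16y$ of them are thin, and
- none of them contains an arc with $h<1/(16y^2)$.

By the preceding counts, each condition excludes at most $N^2/16$ pairs. At least $N^2/4$ pairs are therefore ordinary.

**Obstructing the thin routes.** On each thin route of an ordinary pair, mark an arc with at most $\lceil L/2\rceil$ passages on either side. By (4), there are $O(N\log^3N)$ marked arcs. Within that many passages, an arc leads to at most $B=2^{\lceil L/2\rceil}=N^{1/2+o(1)}$ users in each direction. It is thus marked for at most $2B$ pairs containing a given user.

Put each marked arc into a set $Z$ independently with probability $p=(\log N)^{-4}$. Note that $p^{16y}=N^{-64\varepsilon}\ge N^{-1/4}$. *Select* an ordinary pair if all its marked arcs lie in $Z$ and an additional independent coin succeeds. The coin is biased so that the pair is selected with probability exactly $N^{-1/4}$.

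Condition on a given pair being selected. Pairs sharing no marked arc with it are unaffected. The expected number of selected pairs at either of its users is therefore at most
$$N^{3/4}+1+32yB\le2N^{3/4}.$$
The expected size of $Z$ is $o(N)$. Let $m=\lfloor N/1024\rfloor$. By Markov's inequality, with conditional probability at least $1/2$, both users lie in at most $16N^{3/4}$ selected pairs and $|Z|\le m$.

Averaging gives a set $Z$ of at most $m$ arcs and a graph $G$ of ordinary pairs such that

- $G$ has $E\ge N^{7/4}/8$ edges,
- $G$ has maximum degree at most $16N^{3/4}$, and
- every thin route of an edge of $G$ contains an arc of $Z$.

Choose $2m$ disjoint edges of $G$ in succession. At each step, at most $64mN^{3/4}\le E/2$ edges are excluded, so there are at least $(E/2)^{2m}$ such sequences. Each extends to a pairing and so has disjoint routes. At most $|Z|\le m$ of its $2m$ routes are thin.

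Let $F$ be the set of thick routes of edges of $G$, so that $|F|\le16y^2E$. Let $I$ be the number of sequences of $m$ pairwise arc-disjoint members of $F$. Each sequence of $2m$ edges is determined by $m$ positions, the thick routes at those positions, and its other $m$ edges. Hence $(E/2)^{2m}\le4^mIE^m$, that is,
$$I\ge(E/16)^m.\tag{5}$$

**Overlap of the thick routes.** The next lemma requires some care, because two routes that share one arc might share many.

**Lemma 4.** Let $U\subseteq F$ with $|U|\ge N^{5/3}$. Two independent uniform members of $U$ share an arc with probability at least $\beta=c_1L/(Ny)$. Here $c_1>0$ is absolute and does not depend on $\varepsilon$.

*Proof.* Let $f(a)$ be the fraction of routes in $U$ containing $a$. Let $f_j(a,a')$ be the fraction that contain $a$ and have $a'$ among the next $j$ arcs. With $J=256$, call $a'$ a *$j$-favourite* of $a$ if
$$f_j(a,a')>(J/j)^2f(a).$$
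There are no $j$-favourites for $j\le J$. For any $j$ there are at most $j^3$, since $\sum_{a'}f_j(a,a')\le jf(a)$.

An arc $a$ of a route $P$ is *free in $P$* if, for every $j$, the arc $j$ steps after $a$ on $P$ is absent or is not a $j$-favourite of $a$.

We first show that most routes have many free arcs. Given the first user of a route, encode its last user by scanning the route.

- At the last arc, write "stop".
- At any other free arc, write which of its at most two successors follows.
- At an arc that is not free, write a suitable $j$ and the index of the $j$-favourite, and jump $j$ arcs ahead.

Give weight $1/4$ to each of the three symbols of the first two kinds, and weight $j^{-5}$ to each symbol for a jump of length $j$. The weights sum to at most $3/4+\sum_{j>J}j^{-2}<1$. Let the weight of a code word be the product of the weights of its symbols. The words are prefix-free, so their weights sum to at most one.

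For $j>J$ we have $j^5\le2^{j/4}$. A route with fewer than $L/8$ free arcs thus has a word of weight at least $4^{-L/8}2^{-(L+1)/4}\ge2^{-L/2-1}$. There are at most $2^{L/2+1}$ such words. Since each pair has at most $16y^2$ routes in $U$, the number of these routes is at most
$$16y^2N\,2^{L/2+1}=N^{3/2+o(1)}\le|U|/2 .$$

Let $g(a)$ be the fraction of routes in $U$ in which $a$ is free. We have shown that $\sum_ag(a)\ge L/16$. Let $\mathcal A$ be the set of arcs with $g(a)\ge f(a)/64>0$. Since $\sum_af(a)\le L+2$, we get $\sum_{\mathcal A}g(a)\ge L/32$. All these arcs lie on thick routes, so (4) gives $|\mathcal A|\le N(L+2)y$.

For independent uniform $P,Q\in U$, let $X$ count the arcs of $\mathcal A$ that are free in both. Then
$$\mathbb EX=\sum_{\mathcal A}g(a)^2\ge\frac{(L/32)^2}{N(L+2)y}.$$
Two common arcs occur in the same order on $P$ and $Q$. By symmetry, at the cost of a factor two, we may count only those pairs of arcs whose separation on $Q$ is at most their separation $j$ on $P$. The first arc is free in $P$, so
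$$\mathbb E\binom X2\le2\sum_{\mathcal A}g(a)\sum_{j\ge1}(J/j)^2f(a)\le256J^2\,\mathbb EX .$$
Therefore
$$\Pr(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\frac{\mathbb EX}{1+512J^2}.\qquad∎$$

**The contradiction.** We bound $I$ from above by the method of Kleitman and Winston [20]. Put $R=E/y^4\ge N^{5/3}$. Given a set $S$ of pairwise arc-disjoint members of $F$, start with $U=F$ and repeat the following while $|U|\ge R$.

Take the member of $U$ that shares an arc with the most members of $U$, itself included, breaking ties by a fixed order. By Lemma 4, this number is at least $\beta|U|$. If the member is not in $S$, delete it from $U$. If it is in $S$, record it and delete all members sharing an arc with it.

Each recording shrinks $U$ by a factor of $1-\beta$ or better. The number of recorded routes is thus at most
$$1+\beta^{-1}\ln(16y^6)=O(\varepsilon N),$$
with an absolute implied constant. Fix $\varepsilon$ so that this is at most $m/2$.

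The recorded routes determine the whole process, and hence the final set $U$. This set has fewer than $R$ members and contains the rest of $S$. Counting the positions of the recorded routes, those routes, and then the others, we find
$$I\le2^m(16y^2E\cdot R)^{m/2}=(8E/y)^m .$$
For $y>128$ this contradicts (5). The proof of Theorem 1 is complete. ∎

## 4. Multi-user distribution with balanced arms and fewer switches

### 4.1 Spare channels and the loss per photon

The network of Theorem 1 puts almost all the loss on the idler. This does not affect the coincidence rate, but some applications also limit the loss of each photon. The designs above and that of [9] all have photon depth about $\log N$. Spare sources reduce it according to the following law.

**Theorem 2.** Uniformly for $0\le r\le N$, the least photon depth with $r$ spare sources is
$$\log N-\tfrac12\log(r+1)+O(\log\log N).$$
With no limit on $r$, it is $\tfrac12\Lambda(N)+O(1)$, and $O(N\log N/\log\log N)$ sources suffice.

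For example, $r=\lceil N/\log N\rceil$ gives photon depth $(\tfrac12+o(1))\log N$ with a vanishing fraction of spare channels.

*Proof for unlimited $r$.* The lower bound follows from Theorem 1 and $L\le2D$. For the upper bound, take the connector of Section 3.2 and replace every wire of layer $\lfloor k/2\rfloor$ by a source. Run the input half backwards to the terminals $A_i$, and the output half forwards to the terminals $B_j$. Disjoint paths become disjoint routes, with at most $\lceil k/2\rceil+\lceil\log2K\rceil+1$ passages per photon.

*Lower bound for $r\le N$.* Within $D$ passages, a user is reached by at most $2^D$ sources, and a source reaches at most $2^{D+1}$ users. Put
$$\lambda=2^D(r+1)/M,\qquad j=\lceil\max(2e\lambda,\;1+\log N)\rceil .$$
Choose a uniform set $X$ of $r+1$ sources. A given user is reached by at least $j$ of them with probability at most $(e\lambda/j)^j<1/N$. Fix $X$ so that this happens for no user. Each user then has at most $(j-1)2^{D+1}$ possible partners through $X$.

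Suppose that this number is less than $N/2$. The pairs that $X$ cannot serve then form a graph of minimum degree at least $N/2$. By Dirac's theorem it has a Hamilton cycle, and so contains a pairing. Only $N/2-1$ sources are available for that pairing, which is impossible.

Hence $(j-1)2^{D+1}\ge N/2$. It follows that
$$4^D\ge\frac{N^2}{16e(r+1)}\qquad\text{or}\qquad2^D\ge\frac{N}{4(1+\log N)} .$$
Either inequality gives the claimed lower bound.

*Upper bound for $r\le N$.* If $r<15$, use Theorem 1. Otherwise let $Q=\lfloor\sqrt{r+1}/4\rfloor$, $R=Q^2$ and $K=\lceil30\log N\rceil$.

We build $K$ independent *sheets*. In each sheet, every terminal $A_i$ and $B_i$ joins one of $Q$ groups, and every source receives a *type* in $\{1,\dots,Q\}^2$. All choices are independent and uniform.

For each group $q$, one connector joins the signal ports of sources with first coordinate $q$ to the $A$-terminals of group $q$. Another joins the idler ports of sources with second coordinate $q$ to the $B$-terminals of group $q$. Trees at the source ports and at the terminals select the sheet.

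By the Chernoff bound, all these connectors have $O(N/Q)$ inputs and outputs with probability $1-o(1)$. Using the connectors of Section 3.2, the photon depth is then $\log(N/Q)+O(\log\log N)$, as required.

The groups of its two terminals give each request a type in each sheet. For a fixed set of requests, these types are independent and uniform. It suffices to match the requests to distinct sources so that each request has the type of its source in some sheet.

If this is impossible, Hall's theorem gives $m$ requests and $x=M-m+1\ge r+1\ge16R$ sources with no common type in any sheet. We use the following estimate. For $t\le4R$, the probability that $t$ independent types take at most $t/8$ values is at most
$$(8eR/t)^{t/8}(t/8R)^t\le0.62^t.\tag{6}$$

Suppose first that $m<4R$. There are at most $N^{3m}$ choices of the requests and of the $m-1$ excluded sources. In one sheet, the probability of no common type is at most $0.62^m+e^{-xm/8R}\le0.76^m$. The total probability is at most $\sum_{m\ge1}(N^3\,0.76^K)^m=o(1)$.

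Now suppose that $m\ge4R$, and retain $4R$ of the requests and $4R$ of the sources. In every sheet, one of these two sets has at most $R/2$ types. One of them therefore does so in at least $K/2$ sheets. By (6), the probability that any such set exists is at most
$$2N^{8R}\,2^K\,0.62^{2RK}\le2(N^8\,0.77^K)^R=o(1).$$
A suitable network therefore exists. ∎

### 4.2 Fewer switches and efficient routing

The leading term of Theorem 1 can be approached with the same order of hardware as earlier designs. We use the classical splitter construction [11–13] with a large radix. The saving comes from realising each node, which carries at most one photon, as a single butterfly.

**Theorem 3.** For every $\varepsilon>0$, there are networks with $N/2$ sources, $O_\varepsilon(N\log N)$ switches and pair loss at most $(1+\varepsilon)\log N+O_\varepsilon(1)$. Their switch settings can be computed in polynomial time.

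*Proof.* Let $R=2^a$ and $d=a+6$, where $a$ is a positive integer. For any integer $\nu\ge1$, join $2R\nu$ left nodes to $2\nu$ right nodes by the union of $d$ independent uniform $R$-to-one maps. The probability that some $s\le\nu$ left nodes have all their neighbours among $s$ right nodes is at most
$$\sum_{s\le\nu}\binom{2R\nu}{s}\binom{2\nu}{s}\Big(\frac{s}{2\nu}\Big)^{ds}\le\sum_{s\ge1}(e^2R\,2^{2-d})^s=\sum_{s\ge1}(e^2/16)^s<1 .$$
By Hall's theorem, there is such a graph in which any $\nu$ left nodes can be matched to distinct right nodes.

Let $g=\lceil(\log n)/a\rceil$, and pad the number of terminals to $R^g$. At level $i=0,\dots,g$, place a group of $2R^{g-i}$ nodes for each string of $i$ digits in base $R$. Join each group to each of its $R$ one-digit extensions by the graph above, with $\nu=R^{g-i-1}$. Attach the inputs to distinct nodes of level 0. Join the two nodes of each final group to the corresponding output by one switch.

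To route a permutation, send each request through the groups named by the successive prefixes of its output. Exactly $\nu$ requests pass from a group to any one extension. A bipartite matching, computable in polynomial time, assigns them distinct nodes.

Every node has in-degree and out-degree at most $dR$ and carries at most one request. Replace it by a butterfly of depth $a+\lceil\log d\rceil$. The result is a connector with $O_a(n\log n)$ switches and depth at most
$$(g+1)\big(a+\lceil\log(a+6)\rceil\big)+1 .$$
Choose $a$ with $\lceil\log(a+6)\rceil\le\varepsilon a$, and apply (2). ∎

Placing the sources on the wires between two middle levels, as in Section 4.1, gives photon depth $\tfrac12(1+\varepsilon)\log N+O_\varepsilon(1)$ with $O_\varepsilon(N)$ sources.

## 5. Conclusion

We have determined the worst-case pair loss of entanglement routing with 2×2 switches up to an additive constant. For switches of fixed transmission $\eta=2^{-\alpha}$, the best guaranteed pair transmission is
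$$\Theta\!\left(N^{-\alpha}\Big(\frac{\log\log N}{\log N}\Big)^{2\alpha}\right),$$
compared with $\Theta(N^{-2\alpha})$ for earlier designs.

This also makes the suggestion of Herbauts et al. precise. Up to a constant, both photons together need only as many passages as one signal in the best classical permutation switch. With enough spare channels, each photon needs half as many.

The gain concerns large networks. Our explicit bound first improves on the Beneš-based design at $2^{15}$ users, well beyond present experiments, and the additive constants in Theorem 1 are large. The wirings are shown to exist by probabilistic arguments, and efficient routing is claimed only for Theorem 3. The model omits crosstalk and the loss at waveguide crossings, and it does not cover mirror arrays. Finding explicit wirings that give an advantage for tens or hundreds of users remains open.
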